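\documentclass[11pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Kuramoto-Sivashinsky $L^{5/6}$ bound]
{A short proof of the $L^{5/6}$ bound for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingimarson, Kukavica, and Xu recently showed that smooth, $L$-periodic, mean-zero solutions of $u_t+uu_x+u_{xx}+u_{xxxx}=0$ obey $\|u(t)\|_{L^2}\leq CL^{5/6}+CL^{3/2}/t$ for all $L,t>0$, with an absolute constant~$C$.
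We give a short and elementary proof.
It consists of two estimates for the mollified solution, one obtained from the arctangent of its slope and the other from the maximum of its primitive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This note concerns real-valued solutions of the Kuramoto-Sivashinsky (KS) equation
\begin{equation}
  u_t+uu_x+u_{xx}+u_{xxxx}=0
  \label{KS}
\end{equation}
on the circle $\TT=\RR/L\ZZ$ of length $L>0$.
The equation conserves the mean, which we normalize by
\begin{equation}
  \int_0^L u(t,x)\,dx=0,\qquad t\geq0.
  \label{mean}
\end{equation}
Our purpose is to give a simpler proof of the estimate $\|u(t)\|_{L^2}\leq CL^{5/6}+CL^{3/2}/t$, which is due to Ingimarson, Kukavica, and Xu~\cite{IKX}.

The KS equation arose in the study of reaction--diffusion systems~\cite{KT} and of flame fronts~\cite{S}.
For large times, $\|u\|_{L^2}$ is expected to be at most of order $L^{1/2}$, but only larger powers have been reached.
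Nicolaenko, Scheurer, and Temam~\cite{NST} obtained $CL^{5/2}$ for odd solutions by subtracting a background flow.
General data were treated by Il'yashenko~\cite{I}, by Goodman~\cite{G}, and by Collet, Eckmann, Epstein, and Stubbe~\cite{CEES}, the last of these with the bound~$CL^{8/5}$.
Bronski and Gambill~\cite{BG} took the background-flow method to $CL^{3/2}$, while Giacomelli and Otto~\cite{GO} obtained $o(L^{3/2})$ by a comparison with the Burgers equation.
The exponent $5/6$ comes from the work of Otto~\cite{O}, where it holds for long-time averages and up to a power of~$\log L$.
Goldman, Josien, and Otto~\cite{GJO} lowered this power and shortened the proof by following the integral of $z|z|$, where $z$ is a finite difference of~$u$; see also~\cite{GP}.

The bound without the logarithm, pointwise in time, was proved in~\cite{IKX}.
There, $z$ is the slope of $u$ smoothed by the heat semigroup, and the equation for $z$ is tested with~$|z|$.
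The commutator between smoothing and transport then produces a cubic term, which the energy identity does not control and whose sign must therefore be determined.
This is achieved through an integration over the smoothing scales, an exact identity for the local variance, a reverse Poincar\'e inequality, and a convex regularization of~$|z|$.

We avoid all of these steps by testing with the \emph{bounded} function $1/(1+z^2)$.
The commutator term is then quadratic and is estimated by the Cauchy-Schwarz inequality, for an arbitrary mollifier.
The outcome is a bound on the measure of the set where $|u_x|$ is large (Proposition~\ref{P1}), which is enough to control the dissipation.
This is the main new ingredient.
A second estimate (Proposition~\ref{P2}) bounds the averaged energy in terms of the dissipation, and it needs only Taylor's formula and the maximum principle.

The proof is self-contained, but several of its ideas are borrowed.
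The use of an odd function of a smoothed slope comes from~\cite{GJO,IKX}, and the commutator bound is an easy case of the one of DiPerna and Lions~\cite{DL}.
Choosing the smoothing scale according to the level is a familiar device in proofs of Sobolev inequalities; see, e.g.,~\cite{Le}.
Proposition~\ref{P2} is a form of the background-flow argument of~\cite{NST,G,BG}, as explained in Remark~\ref{R2}.
The way we eliminate the initial data, by averaging in time and maximizing $t^2\|u(t)\|_{L^2}^2$, follows~\cite{IKX}.

Section~\ref{sec2} contains the statement of the theorem.
In Section~\ref{sec3}, we motivate and state the two propositions and deduce the theorem from them.
The propositions are proved in Section~\ref{sec4}.

\section{Main result}\label{sec2}
We write $\|\cdot\|$ for the norm of $L^2(\TT)$ and regard functions on $\TT$ as periodic functions on the line.
The letter $C$ stands for absolute constants, not necessarily equal to each other.

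\begin{Theorem}[\cite{IKX}]
\label{T1}
For every $L>0$, every smooth solution $u\colon[0,\infty)\times\TT\to\RR$ of~\eqref{KS}--\eqref{mean} obeys
\begin{equation}
  \|u(t)\|\leq CL^{5/6}+\frac{CL^{3/2}}{t},\qquad t>0.
  \label{main}
\end{equation}
Consequently, $\|u(t)\|^2\leq CL^{5/3}$ when $t\geq L^{2/3}$, and $\limsup_{t\to\infty}\|u(t)\|\leq CL^{5/6}$.
\end{Theorem}

\section{Proof of Theorem~\ref{T1}}\label{sec3}
From now on, $u$ is as in Theorem~\ref{T1}, and $E(t)=\|u(t)\|^2$.
Testing~\eqref{KS} with $u$ yields
\begin{equation}
  E'+2\|u_{xx}\|^2=2\|u_x\|^2.
  \label{energy}
\end{equation}

\subsection{A motivating example}\label{sec3a}
Both estimates are modeled on identities for a smooth mean-zero solution $v$ of the Burgers equation $v_t+vv_x=0$.
First,
\[
  \frac{d}{dt}\int_0^L\arctan v_x\,dx
  =\int_0^L v_x\Bigl(\arctan v_x-\frac{v_x}{1+v_x^2}\Bigr)\,dx.
\]
The integrand on the right is nonnegative, and it detects large slopes of either sign.
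Second, the mean-zero primitive $h$ of $v$ solves $h_t+\frac12h_x^2=\|v\|^2/(2L)$, so that its maximum grows at the rate~$\|v\|^2/(2L)$.
For~\eqref{KS}, we carry out the same two computations after a mollification, which handles the fourth-order term.

\subsection{The two estimates}\label{sec3b}
Given $0\leq a<b$, set $T=b-a$ and
\[
  N=N(a,b)=\max_{[a,b]}E+\int_a^b\bigl(\|u_x\|^2+\|u_{xx}\|^2\bigr)\,dt,
\]
which is finite since $u$ is smooth.

\begin{Proposition}
\label{P1}
Let $\mu(\lambda)$ be the measure of the set $\{(t,x)\in[a,b]\times\TT:|u_x(t,x)|>\lambda\}$.
Then
\begin{equation}
  \mu(\lambda)\leq C\lambda^{-7/3}N,\qquad \lambda\geq1.
  \label{slope}
\end{equation}
\end{Proposition}

\begin{Proposition}
\label{P2}
For every $\ell>0$,
\begin{equation}
  \frac1L\int_a^bE\,dt\leq C\bigl((LN)^{1/2}+\ell^3N+\ell^{-6}T\bigr).
  \label{height}
\end{equation}
\end{Proposition}

The proofs are in Section~\ref{sec4}.
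Any exponent larger than $2$ would do in place of $7/3$.

\subsection{Conclusion of the proof}\label{sec3c}

\begin{proof}[Proof of Theorem~\ref{T1}]
\textit{Step~1. The dissipation.}
Let $\Lambda\geq1$.
Using $\mu\leq LT$ for $\lambda\leq\Lambda$ and~\eqref{slope} for $\lambda>\Lambda$, we get
\[
  \int_a^b\|u_x\|^2\,dt
  =\int_0^\infty2\lambda\mu(\lambda)\,d\lambda
  \leq\Lambda^2LT+C\Lambda^{-1/3}N.
\]
On the other hand, $N\leq\frac32E(a)+4\int_a^b\|u_x\|^2\,dt$ by~\eqref{energy}.
Taking for $\Lambda$ a large absolute constant, we absorb the term containing $N$ and find that, on every time interval,
\begin{equation}
  N(a,b)\leq CE(a)+CL(b-a).
  \label{diss}
\end{equation}

\textit{Step~2. Decay over one interval.}
Assume that $T\leq L^{2/3}$, and put $Q=L^3/T^2$, so that $LT\leq Q$.
By~\eqref{diss}, we have $E(b)\leq N(t,b)\leq CE(t)+CQ$ for $a\leq t<b$.
We average this in $t$ and apply~\eqref{height} with $\ell^3=\eps T/L$, where $0<\eps\leq1$.
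This gives
\[
  E(b)
  \leq C\bigl((QN)^{1/2}+\eps N+\eps^{-2}Q\bigr)
  \leq C\eps N+C\eps^{-2}Q
  \leq C\eps E(a)+C\eps^{-2}Q,
\]
where the last inequality is again~\eqref{diss}.
Fixing a small absolute constant $\eps$, we arrive at
\begin{equation}
  E(b)\leq\frac18E(a)+\frac{CL^3}{T^2}.
  \label{decay}
\end{equation}

\textit{Step~3. Removal of the initial data.}
Let $M$ be the maximum of $t^2E(t)$ over $[0,L^{2/3}]$.
For $0<t\leq L^{2/3}$, the inequality~\eqref{decay} on $[t/2,t]$ reads
\[
  t^2E(t)\leq\frac12\Bigl(\frac t2\Bigr)^2E\Bigl(\frac t2\Bigr)+CL^3\leq\frac12M+CL^3.
\]
Hence $M\leq CL^3$, that is, $E(t)\leq CL^3/t^2$ for $0<t\leq L^{2/3}$.
In particular, $E(L^{2/3})\leq CL^{5/3}$.
The same applies to the solution $u(t_0+\cdot\,,\cdot)$ for every $t_0\geq0$, so $E(t)\leq CL^{5/3}$ for all $t\geq L^{2/3}$.
This proves~\eqref{main} and its two consequences.
\end{proof}

\begin{Remark}
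\label{R1}
By~\eqref{diss} and the theorem, the average of $u_x^2+u_{xx}^2$ over $[a,b]\times\TT$ is at most $C$ whenever $a,T\geq L^{2/3}$.
This also follows from the estimates of~\cite{IKX}.
That paper obtains in addition, as an intermediate step, an $L^3$ bound for the smoothed slope at every scale, which we neither need nor reprove.
\end{Remark}

\section{Proofs of Propositions~\ref{P1} and~\ref{P2}}\label{sec4}
Fix a function $\rho\in C_c^\infty((-1,1))$ with
\begin{equation}
  \int\rho\,dy=1,\qquad\int y^2\rho\,dy=-1.
  \label{rho}
\end{equation}
For instance, take $\rho=\eta-c\eta''$, where $\eta\in C_c^\infty((-1,1))$ has integral one and $2c=1+\int y^2\eta\,dy$.
The second condition in~\eqref{rho} is used only for Proposition~\ref{P2}.
For $\ell>0$, let
\[
  Jf(x)=\int\rho(y)f(x+\ell y)\,dy.
\]
The operator $J$ commutes with derivatives, and $\p_x^kJf=(-\ell)^{-k}\int\rho^{(k)}(y)f(\cdot+\ell y)\,dy$.
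Minkowski's inequality gives, for $f\in C^\infty(\TT)$, $k=0,1,2$, and $s\in\RR$,
\begin{equation}
  \|\p_x^kJf\|\leq C\ell^{-k}\|f\|,\qquad
  \|f(\cdot+s)-f\|\leq|s|\,\|f_x\|,\qquad
  \|Jf-f\|\leq C\ell\|f_x\|.
  \label{moll}
\end{equation}
No relation between $\ell$ and $L$ is required here.

\subsection{The smoothed slope}\label{sec4a}
We use the function
\[
  \psi(z)=\arctan z-\frac{z}{1+z^2},\qquad
  \psi'(z)=\frac{2z^2}{(1+z^2)^2},
\]
which is odd, strictly increasing, and $1$-Lipschitz.

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $\ell=\lambda^{-1/3}\leq1$ and $w=\ell^3Ju_x$, a smoothed version of $u_x/\lambda$.
By~\eqref{moll},
\begin{equation}
  \|w\|\leq C\ell^2\|u\|,\qquad
  \|w_x\|\leq C\ell^3\|u_{xx}\|,\qquad
  \|w_{xxx}\|\leq C\ell\|u_{xx}\|.
  \label{wbounds}
\end{equation}
Applying $\ell^3\p_xJ$ to~\eqref{KS}, we get $w_t+(uw)_x+w_{xx}+w_{xxxx}=r$, where
\[
  r=\ell^3\p_x\bigl(uJu_x-J(uu_x)\bigr)
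  =\ell^3\int\rho(y)\,\p_x\Bigl(\bigl(u(x)-u(x+\ell y)\bigr)u_x(x+\ell y)\Bigr)\,dy.
\]
The product rule, the Cauchy-Schwarz inequality, and the second bound in~\eqref{moll} show that
\begin{equation}
  \|r\|_{L^1}\leq C\ell^4\|u_x\|\,\|u_{xx}\|.
  \label{comm}
\end{equation}

We divide the equation for $w$ by $1+w^2$ and integrate over~$\TT$.
Since
\[
  \frac{(uw)_x}{1+w^2}=(u\arctan w)_x-u_x\psi(w),
\]
one integration by parts in the linear terms leads to
\begin{equation}
  \int_0^Lu_x\psi(w)\,dx
  =\frac{d}{dt}\int_0^L\arctan w\,dx
  +\int_0^L\frac{2w\,w_x(w_x+w_{xxx})}{(1+w^2)^2}\,dx
  -\int_0^L\frac{r}{1+w^2}\,dx.
  \label{angle}
\end{equation}
As $2|w|\leq1+w^2$, the last two terms add up to at most $\|w_x\|(\|w_x\|+\|w_{xxx}\|)+\|r\|_{L^1}$.
Replacing $\psi(w)$ with $\psi(u_x/\lambda)$ changes the left side by at most $\ell^3\|u_x\|\,\|Ju_x-u_x\|\leq C\ell^4\|u_x\|\,\|u_{xx}\|$.
Thus, by~\eqref{wbounds}, \eqref{comm}, and $\ell\leq1$,
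\[
  \int_0^Lu_x\psi(u_x/\lambda)\,dx
  \leq\frac{d}{dt}\int_0^L\arctan w\,dx
  +C\ell^4\bigl(\|u_x\|^2+\|u_{xx}\|^2\bigr).
\]
Since $w$ has zero mean and $\lvert\arctan z-z\rvert\leq z^2$, we also have $\bigl|\int_0^L\arctan w\,dx\bigr|\leq\|w\|^2\leq C\ell^4E$.
Integration in time therefore gives
\[
  \int_a^b\int_0^Lu_x\psi(u_x/\lambda)\,dx\,dt\leq C\ell^4N=C\lambda^{-4/3}N.
\]
The integrand is nonnegative, and it exceeds $\lambda\psi(1)$ where $|u_x|>\lambda$.
As $\psi(1)>0$, this proves~\eqref{slope}.
\end{proof}

\subsection{The smoothed primitive}\label{sec4b}
By~\eqref{mean}, there is a unique periodic function $h$ with zero spatial mean and $h_x=u$.
It satisfies
\begin{equation}
  h_t+\frac12u^2+h_{xx}+u_{xxx}=\frac{E}{2L},
  \label{heq}
\end{equation}
since the left side is independent of $x$ by~\eqref{KS}, and its mean is the right side.

\begin{proof}[Proof of Proposition~\ref{P2}]
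Let $g=Jh$.
Since $|h|\leq\|u\|_{L^1}\leq(LE)^{1/2}$, we have $|g|\leq C(LN)^{1/2}$ on $[a,b]\times\TT$.
Fix $(t,x)$, and write
\[
  \delta(y)=u(x+\ell y)-u(x)=py+R(y),\qquad p=\ell u_x(x).
\]
We have $|u_x(x+s)-u_x(x)|\leq|s|^{1/2}\|u_{xx}\|$, by the Cauchy-Schwarz inequality if $|s|\leq L$ and then by periodicity for all~$s$.
Hence $|R(y)|\leq\ell^{3/2}\|u_{xx}\|$ for $|y|\leq1$.

Applying $J$ to~\eqref{heq} and using $\int\rho\,\delta^2\,dy=J(u^2)-2ug_x+u^2$, we obtain
\begin{equation}
  g_t+ug_x+g_{xx}=\frac{E}{2L}+\frac12u^2-\frac12\int\rho\,\delta^2\,dy-Ju_{xxx}.
  \label{geq}
\end{equation}
The negative second moment in~\eqref{rho} allows us to eliminate $p$ by completing the square:
\[
  \int\rho\,\delta^2\,dy
  =-p^2+2p\int y\rho R\,dy+\int\rho R^2\,dy
  \leq\Bigl(\int y\rho R\,dy\Bigr)^2+\int\rho R^2\,dy
  \leq C\ell^3\|u_{xx}\|^2.
\]
Moreover, $\rho'''$ is orthogonal to affine functions, so
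\[
  |Ju_{xxx}|
  =\ell^{-3}\Bigl|\int\rho'''R\,dy\Bigr|
  \leq C\ell^{-3/2}\|u_{xx}\|
  \leq C\ell^3\|u_{xx}\|^2+C\ell^{-6}.
\]
Therefore, for a sufficiently large absolute constant $C_0$, the identity~\eqref{geq} implies the strict inequality
\[
  g_t+ug_x+g_{xx}>F(t),\qquad
  F=\frac{E}{2L}-C_0\ell^3\|u_{xx}\|^2-C_0\ell^{-6}.
\]

The function $G(t,x)=g(t,x)-\int_a^tF(s)\,ds$ thus satisfies $G_t+uG_x+G_{xx}>0$.
Its maximum over $[a,b]\times\TT$ cannot be attained at a time $t<b$, since at such a point $G_t\leq0$, $G_x=0$, and $G_{xx}\leq0$.
Hence $\max_\TT G(a,\cdot)\leq\max_\TT G(b,\cdot)$, which means that
\[
  \int_a^bF\,dt\leq\max_\TT g(b,\cdot)-\max_\TT g(a,\cdot)\leq C(LN)^{1/2}.
\]
Inserting the definition of $F$ gives~\eqref{height}.
\end{proof}

\begin{Remark}
\label{R2}
The number $g(t,x)$ is the $L^2$ inner product of $u(t)$ with a mollified sawtooth function centered at~$x$.
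Maximizing over $x$ thus amounts to choosing the nearest translate of a background flow, as in~\cite{G}.
The sign-changing kernel $\rho$ plays the role of the critically scaled potential of~\cite{BG}.
In those works, $\|u_x\|^2$ is estimated by interpolation between $\|u\|^2$ and $\|u_{xx}\|^2$.
It is the use of Proposition~\ref{P1} in place of this interpolation that lowers the exponent from $3/2$ to~$5/6$.
\end{Remark}

\end{document}
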